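# A maximum principle proof of optimal regularity for the fractional obstacle problem with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Petrosyan and Pop on existence, uniqueness and $C^{1+s}$ regularity in the obstacle problem for $(-\Delta)^s+b\cdot\nabla+c$, where $1/2<s<1$. The optimal estimate is proved directly for the penalized equation, from a one-dimensional inequality for the modulus of continuity of $(-\Delta)^su$. The proof uses no extension, monotonicity formula or blow-up, and assumes no result about obstacle problems. Without drift it works for all $0<s<1$.

## 1. Introduction

Write $A=(-\Delta)^s$, so that
$$Aw(x)=a_{n,s}\int_{\mathbb R^n}\frac{2w(x)-w(x+z)-w(x-z)}{|z|^{n+2s}}\,dz,\qquad a_{n,s}>0 .$$
Let $L=A+b\cdot\nabla+c$. We study the problem
$$\min\{Lu,\;u-\varphi\}=0\quad\text{in }\mathbb R^n. \tag{1}$$

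The space $C^\alpha$ is the usual Hölder space of bounded functions on $\mathbb R^n$, with norm $\|\cdot\|_\alpha$. For $\alpha<1$, the Hölder seminorm is $[\,\cdot\,]_\alpha$. We call $w$ *classical* if $w\in C^\alpha$ for some $\alpha>\max\{1,2s\}$. In that case $Lw$ is defined at every point.

**Theorem 1.** *Let $0<s<1$ and $0<\theta<\min\{s,1-s\}$, and put*
$$\beta=1+s+\theta,\qquad \gamma=\beta-2s=1-s+\theta .$$
*Let $b,c\in C^\gamma$ with $c\ge0$. If $s\le 1/2$, assume $b=0$. Then for every $\varphi\in C^\beta$, problem (1) has a solution $u\in C^{1+s}$ with*
$$\|u\|_{1+s}\le C\|\varphi\|_\beta,\qquad C=C(n,s,\theta,\|b\|_\gamma,\|c\|_\gamma).$$
*This solution is the smallest classical function satisfying $Lu\ge0$ and $u\ge\varphi_+$. If $\inf c>0$, it is the only classical solution of (1).*

Petrosyan and Pop [PP, Theorem 1.1] obtain a $C^{1+s}$ solution when $s>1/2$, $b,c\in C^s$, $c\geq 0$, $\varphi\in C^{3s}\cap C_0$ and $(L\varphi)_+\in L^\infty$. They prove uniqueness when, in addition, $b$ is Lipschitz and $\inf c>0$. Choosing $\theta<\min\{2s-1,1-s\}$ gives $\gamma<s$ and $\beta<3s$, so **Theorem 1 contains their theorem in full**. The decay of $\varphi$ and the Lipschitz condition on $b$ are not needed.

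### Previous proofs

Without drift, Silvestre [Si] proved $C^{1+\alpha}$ regularity for every $\alpha<s$, and $C^{1+s}$ regularity when the contact set is convex. The exponent $1+s$ has been reached in general by three methods.

1. **Frequency formulas.** Caffarelli, Salsa and Silvestre [CSS] treat $C^{2,1}$ obstacles. They use [Si], an extension to $\mathbb R^{n+1}$, an Almgren formula and a classification of blow-ups. Petrosyan and Pop adapt this scheme to the drift, adding Moser iteration and a probabilistic uniqueness proof. Caffarelli, De Silva and Savin [CDS, Section 6] extend the scheme to $C^{1+s+\theta}$ obstacles.

2. **Monotonicity formulas based on a spherical eigenvalue.** Athanasopoulos and Caffarelli [AC] introduced this method for $s=1/2$. Caffarelli and Figalli [CF] developed it for all $s$ and $C^2$ obstacles, in the parabolic setting. It uses the extension and a preliminary Hölder estimate. Jain [J] used it to obtain sharp uniform estimates for the penalized problem with $s=1/2$.

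3. **Blow-ups and the boundary Harnack principle.** Building on [CRS], Figalli, Ros-Oton and Serra [FRS] obtain the estimate for general kernels, by way of regularity of the free boundary. See also [RW]. These results assume obstacles smoother than $C^2$.

Absorbing the drift into the obstacle can produce an obstacle that is not $C^2$. The shortest earlier route that I know to the theorem of [PP] therefore combines this reduction with [CDS], and so rests on all the ingredients of the first method.

### What is new

The contribution is the proof of the optimal estimate in Section 3. Put $f=(-\Delta)^su$ and ignore error terms. Semiconvexity of $u$ has two consequences:

- the superlevel sets of $f$ are convex;
- $f$ is subharmonic for $(-\Delta)^{1-s}$.

Together they imply that the modulus of continuity of $f$ satisfies a sub-mean value inequality on the half-line. The function $t^{1-s}$ satisfies the corresponding equality, and a single comparison gives $f\in C^{1-s}$.

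Several ingredients have antecedents. Semiconvexity, and approximate convexity at a free boundary point, appear in [AC, Si, CF]. The use of $(-\Delta)^{1-s}$ comes from [Si]. Comparing a modulus of continuity with a barrier is in the spirit of [IL, KNV]. The penalization and the absorption of lower order terms in Section 4 follow the outline of [PP].

The new step is to use approximate convexity at *every point and every level* of $f$. This produces inequality (10) below, in which the directions of the supporting half-spaces no longer appear. Their variation from scale to scale then causes no loss in the exponent. The errors are linear in the norm being estimated, so no preliminary Hölder estimate or bootstrap is needed. The free boundary plays no role in the argument, and we prove nothing about it.

## 2. Linear tools

From now on, $\sigma=1-s$. Besides interpolation in Hölder spaces and the method of continuity, we use the following standard linear facts.

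**(S) Schauder theory.** If $\lambda>0$, $0<\alpha<1$ and $1<2s+\alpha<2$, then $A+\lambda:C^{2s+\alpha}\to C^\alpha$ is an isomorphism. See [Si, Section 2] and [LR, Section 4]. We use this with $\alpha=\sigma$ and $\alpha=\gamma$.

**(R) Riesz's mean value inequality.** Let $Z$ be a random vector whose density is proportional to $(|z|^2-1)^{-\sigma}|z|^{-n}$ on $\{|z|>1\}$ and vanishes elsewhere. The symbol $\mathbb E$ denotes integration against this density. Let $g$ be continuous on $\mathbb R^n$, with $g(z)=O(|z|^\sigma)$ at infinity. If $g$ is $C^2$ in $B_d(x)$ and $(-\Delta)^\sigma g\le K$ there, with $K\ge0$, then
$$g(x)\le \mathbb E\,g(x+dZ)+C_{n,\sigma}Kd^{2\sigma}.$$
This follows by comparing $g$ with the sum of its Poisson integral on the ball and $C_{n,\sigma}K(d^2-|\cdot-x|^2)_+^\sigma$. The latter function has fractional Laplacian $K$ in the ball. See [Bu, Ge].

**(I) Two identities.** We have $(-\Delta)^\sigma AV=-\Delta V$ whenever $V$ has bounded continuous derivatives up to order three. Also, $(-\Delta)^\sigma (z_1)_+^\sigma=0$ in $\{z_1>0\}$ [RS, Section 3].

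Put $T=(1+Z_1)_+$. Applying (R) to $\pm(z_1)_+^\sigma$ in $B_1(e_1)$ gives the first assertion below. The second follows from the strict Jensen inequality and the decay $|z|^{-n-2\sigma}$ of the density:
$$\mathbb E\,T^\sigma=1,\qquad 1<\mathbb E\,T^{\sigma+\varepsilon}<\infty\quad(0<\varepsilon<\sigma). \tag{2}$$
The same decay gives
$$\mathbb E\big[|Z|^\sigma\mathbf 1_{\{|Z|>R\}}\big]\le CR^{-\sigma}\qquad(R>0). \tag{3}$$

**Lemma 2 (maximum principle).** *Let $b,c$ be bounded, $c\ge0$, $\lambda>0$ and $K\ge0$. If $w$ is classical and $(L+\lambda)w\le\lambda K$ on $\{w>K\}$, then $w\le K$.*

*Proof.* Suppose $S=\sup w>K$, and let $0<\delta<S-K$. Fix $\chi\in C_c^\infty$ with $0\le\chi\le1=\chi(0)$. Choose $y$ with $w(y)>S-\delta$.

The function $w+\delta\chi(\cdot-y)$ exceeds $S$ at $y$ and is at most $S$ outside a compact set. It therefore attains its maximum at some point $x$. There we have $w(x)>S-\delta>K$, $|\nabla w(x)|\le C\delta$ and $Aw(x)\ge-C\delta$. Hence
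$$\lambda K\ge(L+\lambda)w(x)\ge\lambda(S-\delta)-C\delta,$$
which is false for small $\delta$. ∎

## 3. The optimal estimate

**Proposition 3.** *Let $s,\theta,\beta$ be as in Theorem 1, and let $k>0$. If $U,\psi\in C^\beta$ satisfy*
$$AU+U=k(\psi-U)_+\quad\text{in }\mathbb R^n,$$
*then $\|U\|_{1+s}\le C\|\psi\|_\beta$, where $C$ depends only on $n,s,\theta$.*

*Proof.* By homogeneity we may assume $\|\psi\|_\beta\le1$. Throughout this proof, constants depend only on $n,s,\theta$. Put
$$v=\psi-U,\qquad \mu=kv_+,\qquad f=AU=\mu-U .$$

We use Lemma 2 with $b=c=0$. Since $(A+1)U\ge0$, with equality on $\{U>1\}$, we have $0\le U\le1$. On $\{v>0\}$ we have $(A+1+k)v=(A+1)\psi\le C$, so $v\le C/(1+k)$. Thus $\|f\|_\infty\le C$.

The function $f=kv_+-U$ is Lipschitz, although not uniformly in $k$. In particular,
$$M:=1+[f]_\sigma<\infty .$$
By (S), $\|U\|_{1+s}\le C\|f+U\|_\sigma$. Interpolation and $0\le U\le 1$ then give
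$$\|U\|_{1+s}\le CM. \tag{4}$$
It remains to prove $M\le C$.

Let $0<d<1$. We use a slightly smaller scale $\rho$ and a slightly larger scale $r$:
$$\rho=d^{1+\eta},\qquad r=d^{1-\eta},\qquad \eta=\theta/4 .$$
They satisfy
$$r\le\rho^\sigma,\qquad r^\beta\le\rho^{1+s},\qquad d^{2\sigma}\rho^{\beta-2}\le\rho^\sigma. \tag{5}$$
Indeed, on comparing exponents, these inequalities read $\eta(1+\sigma)\le s$, $\eta(\beta+1+s)\le\theta$ and $\eta(2\sigma-\theta)\le\theta$.

**Step 1: semiconvexity.** Take finitely many vectors $h_i$ with $|h_i|\le\ell$, and weights $t_i>0$ with $\sum t_i=1$ and $\sum t_ih_i=0$. Define
$$Dg(x)=\sum_i t_i\,g(x+h_i)-g(x).$$
Taylor's formula gives $|D\psi|\le\ell^\beta$. We claim that
$$DU\ge-\ell^\beta. \tag{6}$$

At a point where $DU<-\ell^\beta$, we have $Dv>0$. Since $t\mapsto kt_+$ is convex and nondecreasing, it follows that $(A+1)DU=D\mu\ge0$ at that point. Lemma 2, applied to $-DU$, proves (6).

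**Step 2: a supporting half-ball at every point.** *For every $y\in\mathbb R^n$ there is a unit vector $e$ such that*
$$f(y+h)\le f(y)+CM\rho^\sigma\qquad\text{whenever }|h|\le r,\ \ h\cdot e\le0. \tag{7}$$

Take $D$ as in Step 1 with $\ell=r$, and suppose that $\mu(y+h_i)>\mu(y)$ for all $i$. Then $v(y+h_i)>v(y)$ for all $i$, so $Dv(y)>0$. Hence $W=DU$ satisfies $W(y)\le D\psi(y)\le r^\beta$. By (6), $W\ge-r^\beta$ everywhere. Using (4) and (5), we obtain
$$2W(y)-W(y+z)-W(y-z)\le\min\{4r^\beta,\;CM|z|^{1+s}\}\le CM\min\{\rho,|z|\}^{1+s}.$$
Integrating against $|z|^{-n-2s}$ gives $AW(y)\le CM\rho^\sigma$. Therefore
$$\sum_i t_i\,\mu(y+h_i)-\mu(y)=AW(y)+W(y)\le C_1M\rho^\sigma ,$$
where $C_1>0$ does not depend on the $h_i$ or the $t_i$.

It follows that $0$ is not in the convex hull of the compact set
$$\Sigma=\{h:\ |h|\le r,\ \ \mu(y+h)\ge\mu(y)+2C_1M\rho^\sigma\}.$$
So there is a unit vector $e$ with $\Sigma\subset\{h\cdot e>0\}$. This proves (7) with $\mu$ in place of $f$. It also holds for $f=\mu-U$, because $|U(y+h)-U(y)|\le CMr\le CM\rho^\sigma$.

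**Step 3: a mean value inequality.** *For every $x\in\mathbb R^n$,*
$$f(x)\le\mathbb E\,f(x+dZ)+CM\rho^\sigma. \tag{8}$$

Let $Q$ be convolution with the normalized indicator function of $[-\rho/2,\rho/2]^n$. This operator gains one derivative and commutes with $A$. The function $\partial_{ii}Q^2U$ is an average of translates of
$$\rho^{-2}\big(U(\cdot+\rho e_i)+U(\cdot-\rho e_i)-2U\big),$$
which is at least $-2\rho^{\beta-2}$ by (6). Hence, by (I),
$$(-\Delta)^\sigma Q^2f=-\Delta Q^2U\le2n\rho^{\beta-2}.$$
Now (R) and (5) give $Q^2f(x)\le\mathbb E\,Q^2f(x+dZ)+C\rho^\sigma$. Since $\|Q^2f-f\|_\infty\le CM\rho^\sigma$, inequality (8) follows.

**Step 4: an inequality for the modulus of continuity.** Let
$$m(t)=\sup\{f(x)-f(y):|x-y|\le t\}.$$
This function is nondecreasing and Lipschitz, with $m(0)=0$ and $m\le C$.

Fix $x,y$ with $|x-y|\le d$, and let $e$ be given by Step 2 at $y$. If $|h|\le r$, then $h-(h\cdot e)_+e$ lies in the half-ball of (7), at distance $(h\cdot e)_+$ from $h$. If $|h|>r$, we use $[f]_\sigma\le M$. Thus, for all $h\in\mathbb R^n$,
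$$f(y+h)-f(y)\le m\big((h\cdot e)_+\big)+CM\rho^\sigma+M|h|^\sigma\mathbf 1_{\{|h|>r\}}. \tag{9}$$

Put $h=x-y+dZ$ and take expectations.

- Since $h\cdot e\le d(1+Z\cdot e)$ and $Z$ is rotation invariant, the first term on the right contributes at most $\mathbb E\,m(dT)$.
- Since $|h|\le2d|Z|$, estimate (3) shows that the last term contributes at most $CMd^\sigma(d/r)^\sigma=CM\rho^\sigma$.

Combine this with (8) and take the supremum over $x,y$. With $\varepsilon=\sigma\eta/2$, so that $\rho^\sigma=d^{\sigma+2\varepsilon}$, we obtain
$$\boxed{\,m(d)\le\mathbb E\,m(dT)+CM\,d^{\sigma+2\varepsilon}\qquad(0<d<1).\,} \tag{10}$$

**Step 5: comparison.** Consider the increasing function
$$\omega(t)=\frac{t^\sigma}{1+t^\varepsilon}=t^\sigma-\frac{t^{\sigma+\varepsilon}}{1+t^\varepsilon}.$$
Since $m$ is Lipschitz and bounded, $m/\omega$ tends to $0$ at both ends of $(0,\infty)$. It therefore attains its maximum $N$ at some $d>0$. Since $\omega(t)\le t^\sigma$, we have $M\le1+N$. We may assume $N\ge1$, so that $M\le2N$.

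Suppose $d<1$. Inserting $m(d)=N\omega(d)$ and $m\le N\omega$ into (10) and dividing by $N$ gives
$$\omega(d)\le\mathbb E\,\omega(dT)+Cd^{\sigma+2\varepsilon}.$$
The terms of order $d^\sigma$ cancel, because $\mathbb E\,T^\sigma=1$. After division by $d^{\sigma+\varepsilon}$, we are left with
$$\mathbb E\,\frac{T^{\sigma+\varepsilon}}{1+(dT)^\varepsilon}-\frac1{1+d^\varepsilon}\le Cd^\varepsilon .$$
This inequality involves only $d,n,s,\theta$. As $d\to0$, its right side tends to $0$. By (2), its left side tends to $\mathbb E\,T^{\sigma+\varepsilon}-1>0$.

In all cases, therefore, $d\ge d_0(n,s,\theta)>0$. Hence
$$N=\frac{m(d)}{\omega(d)}\le\frac{C}{\omega(d_0)} .$$
This bounds $M$, and (4) completes the proof. ∎

## 4. Proof of Theorem 1

Decreasing $\theta$ only strengthens the theorem. If $s>1/2$, we may therefore assume $\theta<2s-1$, that is, $\gamma<s$.

Write $L=A+1+P$, where $Pw=b\cdot\nabla w+(c-1)w$. Either $\gamma<s$ or $b=0$, so interpolation gives
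$$\|Pw\|_\gamma+\|w\|_\gamma\le\delta\|w\|_{1+s}+C_\delta\|w\|_\infty\qquad\text{for every }\delta>0. \tag{11}$$

We also use the following consequence of the Arzelà–Ascoli theorem and dominated convergence. Suppose $w_j$ is bounded in $C^{1+s}$ or in $C^\beta$, and converges pointwise to $w$. Then $w$ belongs to the same space, with the same bound, and $Lw_j\to Lw$ pointwise.

**The linear equation.** Fix $k>0$, and let $L_t=A+k+t(b\cdot\nabla+c)$ for $0\le t\le1$. Lemma 2 gives $k\|w\|_\infty\le\|L_tw\|_\infty$. Together with (S) and (11), this yields $\|w\|_\beta\le C_k\|L_tw\|_\gamma$, uniformly in $t$. By the method of continuity, $L+k:C^\beta\to C^\gamma$ is an isomorphism. Its inverse preserves order, by Lemma 2.

**The penalized equation.** Define $w_0=0$ and
$$(L+k)w_{j+1}=k\max\{\varphi,w_j\}.$$
Then $w_1\ge0$, and by induction the sequence is nondecreasing.

Let $\bar u$ be any classical function with $L\bar u\ge0$ and $\bar u\ge\varphi_+$. If $w_j\le\bar u$, then $(L+k)(w_{j+1}-\bar u)\le0$, so $w_{j+1}\le\bar u$. Thus $w_j\le\bar u$ for all $j$. In particular, taking $\bar u$ constant gives $0\le w_j\le\|\varphi\|_\infty$.

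By (11),
$$\|w_{j+1}\|_\beta\le C_k\big(\|\varphi\|_\gamma+\|w_j\|_\gamma\big)\le\tfrac12\|w_j\|_\beta+C_k'\|\varphi\|_\gamma .$$
So the sequence is bounded in $C^\beta$. Its pointwise limit $u_k\in C^\beta$ satisfies
$$Lu_k=k(\varphi-u_k)_+,\qquad 0\le u_k\le\bar u \tag{12}$$
for every $\bar u$ as above.

**The uniform estimate.** Let $g=(A+1)^{-1}Pu_k\in C^\beta$. The functions $U=u_k+g$ and $\psi=\varphi+g$ satisfy $AU+U=k(\psi-U)_+$. Apply Proposition 3, then (S), and then (11) with $\|u_k\|_\infty\le\|\varphi\|_\infty$. This gives
$$\|u_k\|_{1+s}\le C\big(\|\varphi\|_\beta+\|g\|_\beta\big)\le C\big(\|\varphi\|_\beta+\|Pu_k\|_\gamma\big)\le\tfrac12\|u_k\|_{1+s}+C\|\varphi\|_\beta ,$$
with constants independent of $k$. Hence $\|u_k\|_{1+s}\le C\|\varphi\|_\beta$.

**The limit.** Along a sequence $k\to\infty$, the functions $u_k$ converge locally uniformly to some $u$. We have $\|u\|_{1+s}\le C\|\varphi\|_\beta$, and $Lu_k\to Lu$ pointwise. From (12) we read off three facts.

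- $Lu\ge0$.
- $u\ge\varphi$, because $(\varphi-u_k)_+=Lu_k/k\to0$.
- If $u(x)>\varphi(x)$, then $Lu_k(x)=0$ for large $k$, so $Lu(x)=0$.

Thus $u$ solves (1). The inequalities $0\le u\le\bar u$ give the stated minimality.

**Uniqueness.** Suppose $c_0=\inf c>0$, and let $u,\tilde u$ be classical solutions. On $\{u>\tilde u\}$ we have $u>\varphi$, and hence $L(u-\tilde u)=-L\tilde u\le0$. Apply Lemma 2 to the operator $L-c_0$, with $\lambda=c_0$ and $K=0$. It gives $u\le\tilde u$. By symmetry, $u=\tilde u$. ∎
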